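\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,bm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\n}{{\bm n}}
\newcommand{\m}{{\bm m}}
\newcommand{\w}{{\bm w}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thma}{Theorem A}

\begin{document}

\title[The sharp order of Lebesgue constants]{The sharp order of growth of
Lebesgue constants for convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B05, 42B08, 52B20}
\keywords{Lebesgue constants, Dirichlet kernel, convex polyhedra, flags, lattice width}

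\begin{abstract}
We find, up to factors depending only on $d$, the largest value of the Lebesgue constant
$$
\LL(W)=\int_{[0,1]^d}\bigg|\sum_{k\in W\cap\Z^d}e^{2\pi i(k,x)}\bigg|\dd x
$$
over the convex polyhedra $W\subset[0,n_1]\times\dots\times[0,n_d]$ that can be
triangulated with at most $s$ simplices. For all $s$ and all $n_1\le\dots\le n_d$ it has
the order
$$
\min\{s,\sqrt N\}\,\log\frac{2Rn_d}{n_{d-1}}\,\prod_{j=1}^{d-1}\log\big(2\min\{n_j,R\}\big),
$$
where $N=n_1\cdots n_{d-1}$ and $R=\max\{1,N/s^2\}$. With the same precision, we find the
Lebesgue constant of every sufficiently wide affine image of any given convex polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

The norm in $C(\T^d)$ of the Fourier partial sum operator with spectrum in a bounded set
$W\subset\R^d$ is the Lebesgue constant
$$
\LL(W):=\int_{\T^d}\bigg|\sum_{k\in W\cap\Z^d}e^{2\pi i(k,x)}\bigg|\dd x,
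\qquad \T^d=\R^d/\Z^d.
$$
For an interval of length $n\ge1$ it has the order $\log 2n$. In several variables its
size depends on the shape of $W$; see the survey \cite{L}, and \cite{BM} for recent work
on inverse problems.

For a fixed convex polyhedron $W$, Belinsky \cite{Be} proved that
\begin{equation}\label{Bel}
C_1(W)\log^d(n+1)\le\LL(nW)\le C_2(W)\log^d(n+1).
\end{equation}
The ratio $\LL(nW)/\log^dn$ need not converge, even for a triangle \cite{NP}. For a ball
the order is $n^{(d-1)/2}$, which is also V.~A.~Yudin's general upper bound \cite{Yu1}.
Planar convex sets with intermediate growth were constructed by Podkorytov \cite{P}. For
an $s$-gon of diameter $n\ge1$, A.~A.~Yudin and V.~A.~Yudin \cite{YuYu} obtained the bound
$Cs\log^2(n+1)$.

Write $B_\n=[0,n_1]\times\dots\times[0,n_d]$. The strongest estimate for general polyhedra
that we know of is due to Kolomoitsev and Lomako \cite{KL}.

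\begin{thma}
Let a convex polyhedron $W$ have a triangulation with $s$ simplices, and let
$B_\m\subset W\subset B_\n$, where all $m_j\ge1$. Then
\begin{equation}\label{KL}
c(d)\prod_{j=1}^d\log(m_j+1)\le\LL(W)\le C(s,d)\prod_{j=1}^d\log(n_j+1).
\end{equation}
One can take $C(s,d)=C(d)s$ if $d=2$, or if $\min_jn_j$ is large enough in terms of $s$
and $d$.
\end{thma}

The papers \cite{DEKL,KL2,KLi} give estimates and asymptotic formulas for special
polyhedra, such as rhombi and coordinate simplices. Theorem~A leaves two questions open.
What is the true joint dependence on $s$ and $n_1,\dots,n_d$? And is the factor $s$, which
is absent from the lower bound, really present for a given polyhedron?

We answer the first question for all values of the parameters. Let $d\ge2$, let $s$ and
$n_1\le\dots\le n_d$ be positive integers, and put
\begin{equation}\label{NR}
N=n_1\cdots n_{d-1},\qquad \sigma=\min\{s,\sqrt N\},\qquad R=N/\sigma^2,
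\end{equation}
\begin{equation}\label{Phi}
\Phi(s,\n)=\sigma\,\log\frac{2Rn_d}{n_{d-1}}\,\prod_{j=1}^{d-1}\log\big(2\min\{n_j,R\}\big).
\end{equation}
Let $s(P)$ be the least size of a triangulation of a convex polyhedron $P$. Then
(Theorems~\ref{thUp} and~\ref{thSharp})
\begin{equation}\label{main}
c(d)\,\Phi(s,\n)\le\max\big\{\LL(P):P\subset B_\n,\ s(P)\le s\big\}\le C(d)\,\Phi(s,\n).
\end{equation}
For example, in the plane and in the cube $[0,n]^d$ the maximum has the orders
$$
s\log\frac{2n_1}{s^2}\log\frac{2n_2}{s^2}\quad(s^2\le n_1)
\qquad\text{and}\qquad
s\log^d\frac{2n^{d-1}}{s^2}\quad(s^2\le n^{d-1}),
$$
respectively, and for larger $s$ its order no longer changes. Thus \eqref{main} describes
the whole passage from logarithmic to power growth. It gives $C(s,d)=C(d)s$ in \eqref{KL}
without any restriction on $\n$, and it improves that bound by as many as $d$ logarithmic
factors.

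The answer to the second question is yes, for every polyhedron. We prove
(Theorem~\ref{thAff}) that
\begin{equation}\label{every}
c(d)\,s(P)\prod_{j=1}^d\log w_j\le\LL(Q)\le C(d)\,s(P)\prod_{j=1}^d\log w_j
\end{equation}
for every affine image $Q$ of $P$ whose successive lattice widths $w_1\le\dots\le w_d$
exceed a threshold depending on $P$. In particular, for large $n$ both constants in
\eqref{Bel} have the order $s(W)$. We also show that the lower bound in \eqref{KL} holds
wherever the inner box is located (Theorem~\ref{thLow}).

Several of our tools come from earlier work. The splitting \eqref{split} and the use of
Hardy's inequality follow \cite{KL}; for lower bounds by slicing see also \cite{H}.
Step~1 of the proof of Theorem~\ref{thUp} is an anisotropic form of the $L_2$ method of
\cite{Yu1}. The isotropic case of Theorem~\ref{thLow} goes back to \cite{Yu2}. Partitions
of unity adapted to a convex set are used, for instance, in \cite{BP}. Flags are known to
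govern the Fourier transform of a polyhedron \cite{LL} and the volume growth of its
Hilbert geometry \cite{VW}, and the separation of shifted kernels is used for simplices
in \cite{KLi}. The main new tool is Lemma~\ref{leMain}. Its proof replaces the
Diophantine arguments of \cite{KL} by a count of dyadic scales, and Theorem~A is not used.

\subsection{Work organization}
Notation is fixed in Section~2, and the lemmas are proved in Section~3. Section~4 contains
the proof of \eqref{main} and the general lower bound. Section~5 deals with \eqref{every}
and with bounds in terms of the number of vertices or facets.

\section{Basic notations and preliminary remarks}

We identify $\T^d$ with $[-\frac12,\frac12)^d$, write $\|\cdot\|_p$ for the $L_p$ norm on
the torus, and put $e(t)=e^{2\pi it}$. For a finitely supported function $g$ on $\Z^d$ and
a bounded set $W$, let
$$
\widehat g(x)=\sum_kg(k)e\big((k,x)\big),\qquad D_W(x)=\sum_{k\in W\cap\Z^d}e\big((k,x)\big).
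$$
The quantity $\LL(W)=\|D_W\|_1$ is invariant under $GL_d(\Z)$ and integer translations.
Cardinality is denoted by $\#A$ and measure by $|E|$. The constants in $\lesssim$,
$\gtrsim$, and $\asymp$ depend only on $d$. We always assume $1\le n_1\le\dots\le n_d$, and
for $R\ge1$ we put
$$
\Pi_j(R)=\prod_{i=1}^j\log\big(2\min\{n_i,R\}\big),\qquad j=0,\dots,d.
$$
The \emph{order} of $t\in\R$ is $\ord t=\lfloor\log_2|t|\rfloor$, with $\ord0=-\infty$. A
finite set $A\subset\Z^d$ is \emph{lattice-convex} if it contains all lattice points of its
convex hull.

Convex bodies and polyhedra are compact, convex, and have interior points. For a convex
body $K$ let $\|u\|_K=\max_{\xi,\eta\in K}(u,\xi-\eta)$. The \emph{$j$th lattice width}
$w_j(K)$ is the least $w$ for which there are $j$ linearly independent vectors $u\in\Z^d$
with $\|u\|_K\le w$. The widths are monotone in $K$ and invariant under translations, and
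$w_j(B_\n)=n_j$.

A \emph{flag} of a polyhedron $P\subset\R^d$ is a chain of faces
$F_0\subset\dots\subset F_d=P$ with $\dim F_i=i$. The number $\fl(P)$ of flags satisfies
\begin{equation}\label{flags}
s(P)\le\fl(P)\le(d+1)!\,s(P).
\end{equation}
The first inequality comes from the barycentric subdivision (triangulations may have
additional vertices). The second follows by induction, since $\fl(P)=\sum_F\fl(F)$ and
$\sum_Fs(F)\le(d+1)s(P)$, where $F$ runs over the facets.

Write $\xi=(\xi',\xi_d)$ and
$P=\{\xi:\xi'\in P',\ f_-(\xi')\le\xi_d\le f_+(\xi')\}$, where $P'$ is the projection of
$P$. The graphs of $f_+$ and $f_-$ consist of the \emph{upper} and the \emph{lower} facets.
A face is \emph{vertical} if it is parallel to the $\xi_d$-axis. For $a\le b$ and
$0<|y|\le\frac12$, the sum $\sum_{a\le k\le b}e(ky)$ differs from
$(e(by)-e(ay))/(e(y)-1)$ by at most $\pi$. Hence
\begin{equation}\label{split}
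D_P(x',y)=\frac{G_+(x',y)-G_-(x',y)}{e(y)-1}+r(x',y),\qquad
\|r(\cdot,y)\|_2^2\le\pi^2\,\#(P'\cap\Z^{d-1}),
\end{equation}
where $G_\pm(x',y)=\sum_{k'\in P'\cap\Z^{d-1}}e\big((k',x')+yf_\pm(k')\big)$.

If $P$ is enlarged slightly by a homothety with interior centre, and is then translated by
a sufficiently small generic vector, the set $P\cap\Z^d$ does not change. So, when finitely
many $(d-1)$-dimensional polyhedra in $\partial P$ are projected along coordinate axes, we
may assume that no lattice point lies on the boundary of a projection. We call this
\emph{general position}.

\section{Auxiliary results}

The first lemma is standard in the geometry of numbers.

\begin{lemma}\label{leRed}
Let $K$ be a convex body with lattice widths $\w=(w_1,\dots,w_d)$. There is
$U\in GL_d(\Z)$ such that $UK$ contains a translate of $c_0B_\w$ and lies in a translate
of $dB_\w$. Here $c_0=c_0(d)>0$.
\end{lemma}

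\begin{proof}
The $w_j$ are the successive minima of the norm $\|\cdot\|_K$, whose unit ball is the polar
body $(K-K)^\circ$. By the theorems of Mahler and Minkowski \cite[Chs.~V, VIII]{C}, the
lattice $\Z^d$ has a basis with $\|u_j\|_K\le\max\{1,j/2\}w_j$, and
$w_1\cdots w_d\,|(K-K)^\circ|\le2^d$. By John's theorem, $K$ contains an ellipsoid whose
concentric $d$-fold dilate contains $K$. Hence $|K|\,|(K-K)^\circ|\gtrsim1$, and so
$|K|\gtrsim w_1\cdots w_d$.

Let $U$ have the rows $u_j$. The body $\diag(\w)^{-1}UK$ lies in a translate of $[0,d]^d$
and has volume $\gtrsim1$. All semiaxes of its John ellipsoid are therefore $\asymp1$, so
it contains a translate of $[0,c_0]^d$.
\end{proof}

\begin{lemma}\label{leFlag}
For every polyhedron $P\subset\R^d$, the sum of $\fl(F)$ over the non-vertical facets $F$
is at least $\fl(P)/d$.
\end{lemma}

\begin{proof}
Call the least $i\in\{1,\dots,d\}$ for which $F_i$ is vertical the type of a flag. In a
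flag of type $i<d$, replace $F_i$ by the only other $i$-face $F_i^*$ between $F_{i-1}$ and
$F_{i+1}$. The affine hulls of $F_i$ and $F_i^*$ meet in that of $F_{i-1}$, which is not
vertical. So $F_i^*$ is not vertical, and the new flag has type $i+1$. This map is
injective. Hence type $d$ occurs at least as often as any other type.
\end{proof}

\begin{lemma}\label{leBlock}
There is an absolute constant $C_0\ge4$ with the following property. Let $t,L\in\N$,
$0<\delta\le\frac12$, and $L\delta\ge C_0$. Let $|c_i|=1$, and let the points
$z_0,\dots,z_{t-1}\in\T$ be at distance at least $\delta$ from each other. Then
$$
E(x)=\sum_{i=0}^{t-1}c_i\sum_{k=iL}^{(i+1)L-1}e\big(k(x+z_i)\big)
$$
satisfies $\|E\|_1\gtrsim t\log(L\delta)$.
\end{lemma}

\begin{proof}
Put $h=\lceil1/\delta\rceil$ and
$g=h^{-1}\bm1_{\{0,\dots,h-1\}}*\bm1_{\{0,\dots,L-h\}}$. Then
$0\le g\le\bm1_{\{0,\dots,L-1\}}$, and the two functions differ at fewer than $2h$ points.
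Also $|\widehat g(x)|\le1/(4hx^2)$. Therefore $\int_{|x|\ge\delta/2}|\widehat g|\le1$,
while the Cauchy--Schwarz inequality gives
$$
\int_{|x|<\delta/2}|\widehat g|\ge
\int_{|x|<\delta/2}\Big|\frac{\sin\pi Lx}{\sin\pi x}\Big|\dd x-\sqrt{2h\delta}
\ge c\log(L\delta)-2
$$
with an absolute $c>0$.

Let $T_i(x)=c_ie(iL(x+z_i))\widehat g(x+z_i)$, and let $I_i$ be the open arc of length
$\delta$ centred at $-z_i$. These arcs are disjoint. Since $\|E-\sum T_i\|_2^2\le2ht$, the
integral of $|E-\sum T_i|$ over their union is at most $\sqrt{t\delta\cdot2ht}\le2t$. Thus
$$
\|E\|_1\ge\sum_i\Big(\int_{I_i}|T_i|-\int_{\T\setminus I_i}|T_i|\Big)-2t
\ge t\big(c\log(L\delta)-5\big),
$$
which suffices if $C_0$ is large.
\end{proof}

\begin{lemma}\label{leOne}
Let $A\subset\Z^d$ be lattice-convex, let $\ell$ be a real affine function, and let
$R\ge1$. After removing at most $\#A/R$ points from $A$, the function $\ord\ell$ takes
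$\lesssim\log2R$ values on the remaining points.
\end{lemma}

\begin{proof}
Split $A$ into at most $d^d$ residue classes modulo $d\Z^d$. List the points
$p_1,p_2,\dots$ of a class so that $|\ell(p_i)|$ is nondecreasing, and remove those with
$i\le\#A/(d^dR)$. Divide the others into at most $d+1$ groups according to the dimension
of the affine hull of $p_1,\dots,p_i$. It is enough to show that
\begin{equation}\label{ratio}
|\ell(p_{i'})|\lesssim R\,|\ell(p_i)|
\end{equation}
whenever $i<i'$ belong to the same group.

In this case $p_1,\dots,p_i$ and $p_1,\dots,p_{i'}$ have the same affine hull $X$, of
dimension $r\ge1$. If $\ell(p_i)=0$, then $\ell=0$ on $X$ and \eqref{ratio} holds.
Otherwise put $\tau=|\ell(p_{i'})/\ell(p_i)|$. Normalize the volume on $X$ so that the
lattice $X\cap\Z^d$ has covolume one. A half-open lattice parallelepiped in $X$ then
contains as many lattice points as its volume.

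Choose $q_0,\dots,q_r\in\{p_1,\dots,p_i\}$ spanning a simplex of the largest volume, say
$v/r!$. By maximality, the barycentric coordinates of $p_1,\dots,p_i$ have modulus at most
one. So these points lie in $q_0+\sum_{j=1}^r[-1,2)(q_j-q_0)$, and $i\le3^rv$.

Since $|\ell(q_j)|\le|\ell(p_i)|$ for all $j$, some barycentric coordinate of $p_{i'}$ has
modulus at least $\tau/(r+1)$. Replacing the corresponding vertex by $p_{i'}$, we get a
simplex with vertices $q_0',\dots,q_r'$ and volume $v'/r!$, where $v'\ge\tau v/(r+1)$. The
vectors $(q_j'-q_0')/d$ are integer, and the parallelepiped
$q_0'+\sum_{j=1}^r[0,1)(q_j'-q_0')/d$ lies in this simplex. Its lattice points belong to
$A$, so
$$
\#A\ge\frac{v'}{d^r}\ge\frac{\tau i}{(r+1)(3d)^r}\gtrsim\frac{\tau\,\#A}{R}.
$$
This proves \eqref{ratio}.
\end{proof}

If $R=2\#A$, no point is removed. Applying this to a $j$-dimensional box, we obtain:
\begin{equation}\label{allpoints}
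\text{if $\ell$ depends only on $k_1,\dots,k_j$, then }
\#\{\ord\ell(k):k\in B_\n\cap\Z^d\}\lesssim\log2n_j.
\end{equation}

\begin{lemma}\label{leMany}
Let $A\subset B_\n$ be lattice-convex, let $\ell_1,\dots,\ell_m$ be real affine functions,
and let $R\ge1$. After removing at most $\#A/R$ points from $A$, the vector
$(\ord\ell_1,\dots,\ord\ell_m)$ takes at most $C(d,m)\Pi_d(R)$ values on the remaining
points.
\end{lemma}

\begin{proof}
We prove by induction on $j$, for all $m$ and $R$, that $\Pi_d$ can be replaced by $\Pi_j$
if the functions depend only on $k_1,\dots,k_j$. For $j=0$ this is trivial.

Let $j\ge1$, and let $\ell_1,\dots,\ell_p$ be the functions in which $k_j$ occurs. We may
assume that $p\ge1$. Multiplication by a nonzero constant shifts all orders by the same
integer, with an error of at most one. So we may also assume that $k_j$ has coefficient one
in each of $\ell_1,\dots,\ell_p$. Then the functions
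\begin{equation}\label{aux}
\ell_b-\ell_a\quad(a,b\le p),\qquad \ell_{p+1},\dots,\ell_m
\end{equation}
depend only on $k_1,\dots,k_{j-1}$. Apply the induction hypothesis to them with $2R$ in
place of $R$. To each $\ell_a$ with $a\le p$, apply Lemma~\ref{leOne} with $2mR$ if
$R\le n_j$, and apply \eqref{allpoints} otherwise. In total at most $\#A/R$ points are
removed. On the remaining points each $\ord\ell_a$, $a\le p$, takes at most
$C(d,m)\log(2\min\{n_j,R\})$ values.

Given a remaining point $k$, choose $a\le p$ for which $|\ell_a(k)|$ is smallest. At this
point, for all $b\le p$,
$$
\tfrac13\big(|\ell_a|+|\ell_b-\ell_a|\big)\le|\ell_b|\le|\ell_a|+|\ell_b-\ell_a|.
$$
Hence $a$, the order of $\ell_a(k)$, and the orders of the functions \eqref{aux} determine
the whole vector up to $C(m)$ possibilities. This gives at most $C(d,m)\Pi_j(R)$ vectors.
\end{proof}

\begin{lemma}\label{leMain} {\sc (Main Lemma)}
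Let $A_1,\dots,A_t\subset B_\n$ be pairwise disjoint, and let each of them be the set of
all integer solutions of at most $m$ linear inequalities, strict or not. Then, for all
$|c_i|\le1$, $z_i\in\R^d$, $R\ge1$, and measurable $\Omega\subset\T^d$,
\begin{equation}\label{ML}
\int_\Omega\Big|\sum_{i=1}^tc_iD_{A_i}(x+z_i)\Big|\dd x
\le C(d,m)\,t\,\Pi_d(R)+\Big(\frac{|\Omega|}R\sum_{i=1}^t\#A_i\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be one of the sets. Add the inequalities $-1<k_j<n_j+1$ to its system. They leave
only finitely many lattice points, so the non-strict inequalities can be relaxed to strict
ones without changing $A$. Thus, with $m$ increased by $2d$,
$$
A=\{k\in\Z^d:\ell_1(k)>0,\dots,\ell_m(k)>0\}.
$$
Fix a smooth $\psi\ge0$ supported in $[\frac12,2]$ with $\sum_{\nu\in\Z}\psi(2^{-\nu}u)=1$
for $u>0$. On $\Z^d$ we have
$$
\bm1_A=\sum_{\nu\in\Z^m}\varphi_\nu,\qquad
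\varphi_\nu(k)=\prod_{a=1}^m\psi\big(2^{-\nu_a}\ell_a(k)\big).
$$
Write $\psi(u)=\int_\R\chi(v)e(uv)\dd v$ with $\chi\in L_1(\R)$. Then
$$
\varphi_\nu(k)=\int_{\R^m}e\Big(\sum_av_a2^{-\nu_a}\ell_a(k)\Big)\prod_a\chi(v_a)\dd v.
$$
For each $v$, the exponential is a character of $\Z^d$ times a unimodular constant. So the
numbers $\varphi_\nu(k)$ are the Fourier coefficients of a measure on $\T^d$ of total
variation at most $\|\chi\|_{L_1(\R)}^m$. By uniqueness, this measure is
$\widehat{\varphi_\nu}(x)\dd x$. Hence $\|\widehat{\varphi_\nu}\|_1\le C(m)$.

Let $A'\subset A$ be the set that remains in Lemma~\ref{leMany}, and let $g$ be the sum of
those $\varphi_\nu$ that do not vanish identically on $A'$. If $\varphi_\nu(k)\ne0$, then
$\nu_a-\ord\ell_a(k)\in\{0,1\}$ for all $a$. So the sum has at most $C(d,m)\Pi_d(R)$ terms,
and
$$
\|\widehat g\|_1\le C(d,m)\Pi_d(R),\qquad 0\le g\le\bm1_A,\qquad g=1\ \text{on }A'.
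$$

Take such a function $g_i$ for each $A_i$. The sum $\sum c_i\widehat{g_i}(x+z_i)$ accounts
for the first term in \eqref{ML}. Since the $A_i$ are disjoint, what is left is a
polynomial with at most $R^{-1}\sum\#A_i$ nonzero coefficients, each of modulus at most
one. Parseval's identity and the Cauchy--Schwarz inequality give the second term.
\end{proof}

Letting $R\to\infty$, we get for a polyhedron $P\subset B_\n$ with at most $m$ facets
\begin{equation}\label{simple}
\LL(P)\le C(d,m)\prod_{j=1}^d\log2n_j.
\end{equation}

\section{Main results}

In Theorems~\ref{thUp} and~\ref{thSharp}, $d\ge2$, the numbers $s$ and $n_j$ are positive
integers, and $N$, $\sigma$, $R$, $\Phi$ are given by \eqref{NR} and \eqref{Phi}. We put
$\rho=n_{d-1}/n_d$. Since $R\le n_d^{d-1}$,
\begin{equation}\label{PhiLe}
\Phi(s,\n)=\sigma\,\Pi_{d-1}(R)\log\frac{2R}\rho\lesssim\sigma\prod_{j=1}^d\log2n_j.
\end{equation}

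\begin{theorem}\label{thUp} {\sc (Main Theorem)}
If $P\subset B_\n$ is a polyhedron with $s(P)\le s$, then
$$
\LL(P)\lesssim\Phi(s,\n).
$$
Moreover, $\LL(K)\lesssim\sqrt N\log(2n_d/n_{d-1})$ for every convex set $K\subset B_\n$.
\end{theorem}

\begin{proof}
Put $V=n_1\cdots n_d$ and cover $\T^d$ by the sets
$$
\Omega_j=\big\{x:n_j|x_j|=\max_in_i|x_i|\big\},\qquad j=1,\dots,d.
$$
The section of $\Omega_j$ by the hyperplane $x_j=y$ has measure at most $2|y|n_j/n_d$ if
$j<d$, and at most $2|y|/\rho$ if $j=d$. Also $|\Omega_j|\le n_j/n_d$ for all $j$.

\emph{Step 1. Small values of $x_j$.} Let $K\subset B_\n$ be convex. For fixed $x_j=y$,
the kernel $D_K$ is a polynomial in the other variables with $\lesssim V/n_j$ nonzero
coefficients. Each of them is a geometric sum of modulus at most $1/(2|y|)$. So, for a
measurable subset $E$ of this hyperplane,
\begin{equation}\label{L2}
\int_E|D_K|\lesssim\frac1{|y|}\Big(\frac{|E|\,V}{n_j}\Big)^{1/2}.
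\end{equation}
For the section of $\Omega_j$, the right-hand side is $\lesssim\sqrt{N/|y|}$ if $j<d$, and
$\lesssim\sqrt{N/(\rho|y|)}$ if $j=d$. Integration in $y$ gives
\begin{equation}\label{step1}
\sum_{j<d}\int_{\Omega_j\cap\{|x_j|\le1/R\}}|D_K|
+\int_{\Omega_d\cap\{|x_d|\le\rho/R\}}|D_K|\lesssim\sqrt{N/R}.
\end{equation}
With $R=1$, only points with $|x_d|>\rho$ remain. By \eqref{L2} with $|E|=1$, they
contribute $\lesssim\sqrt N\log(1/\rho)$. This proves the second assertion, and also the
first one when $s\ge\sqrt N$. From now on $K=P$ and $\sqrt{N/R}=s$.

\emph{Step 2. The range $\rho/R<|x_d|\le1/R$.} Fix a triangulation of $P$ with at most $s$
simplices. The graph of $f_+$ is the union of at most $(d+1)s$ facets of these simplices.
Their projections are simplices $\Delta_i$ with disjoint interiors that cover $P'$, and
$f_+$ is affine on each $\Delta_i$. The same is true for $f_-$, and for projections along
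the other axes. We pass to general position, keeping $P$ inside $\prod_i(-1,n_i+1)$. The
sets $A_i=\Delta_i\cap\Z^{d-1}$ are then disjoint subsets of
$[0,n_1]\times\dots\times[0,n_{d-1}]$.

For fixed $y$, each of $G_\pm(x',y)$ has the form $\sum_ic_iD_{A_i}(x'+z_i)$ with
$|c_i|=1$. Lemma~\ref{leMain} in dimension $d-1$ gives
$$
\|G_\pm(\cdot,y)\|_1\lesssim s\,\Pi_{d-1}(R)+\sqrt{N/R}\lesssim s\,\Pi_{d-1}(R).
$$
Hence, by \eqref{split} and the inequality $\sqrt N/R\le s$,
\begin{equation}\label{step2}
\int_{\rho/R<|x_d|\le1/R}|D_P|\lesssim s\,\Pi_{d-1}(R)\log\frac1\rho+s.
\end{equation}

\emph{Step 3. The sets $\Omega_j\cap\{|x_j|>1/R\}$, $j=1,\dots,d$.} The part of $\Omega_j$
where $|x_j|\le1/n_j$ has measure $\lesssim1/V$, and $|D_P|\lesssim V$. So this part
contributes $\lesssim1$. On the rest we have $|x_j|\ge1/M$, where
$M=\min\{\lceil R\rceil,n_j\}$. There $|M^{-1}\sum_{h=1}^Me(hx_j)|\le\frac12$, and
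therefore
\begin{equation}\label{aver}
|D_P(x)|\le\frac2M\sum_{h=1}^M\big|(1-e(hx_j))D_P(x)\big|.
\end{equation}
Let $\xi'$, $P'$, and $f_\pm$ now refer to the projection along the $j$th axis. Then
$(1-e(hx_j))D_P=D_{W_-}-D_{W_+}$, where
\begin{align*}
W_-&=\{\xi:\xi'\in P',\ f_-(\xi')\le\xi_j<f_-(\xi')+h\},\\
W_+&=\{\xi:\xi'\in P',\ f_+(\xi')<\xi_j\le f_+(\xi')+h\}.
\end{align*}
Each of $W_\pm$ contains $\lesssim hV/n_j\lesssim RV/n_j$ lattice points, all of them in
$B_{2\n}$. These points are partitioned by the $\lesssim s$ prisms over the simplices
$\Delta_i$, and each prism is given by $d+2$ inequalities. Lemma~\ref{leMain}, with $R^2$
in place of $R$, gives
$$
\int_{\Omega_j}|D_{W_\pm}|\lesssim
s\,\Pi_d(R)+\Big(\frac{n_j}{n_dR^2}\cdot\frac{RV}{n_j}\Big)^{1/2}=s\,\Pi_d(R)+s.
$$
Together with \eqref{aver}, this yields
\begin{equation}\label{step3}
\int_{\Omega_j\cap\{|x_j|>1/R\}}|D_P|\lesssim s\,\Pi_{d-1}(R)\log2R.
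\end{equation}
The regions in \eqref{step1}, \eqref{step2}, and \eqref{step3} cover $\T^d$, and the sum of
the three bounds is $\lesssim\Phi(s,\n)$.
\end{proof}

We turn to lower bounds. The first one does not require the inner box to sit at a corner
of the body.

\begin{theorem}\label{thLow}
If a convex body $K\subset\R^d$ contains a translate of $B_\m$, where
$1\le m_1\le\dots\le m_d$, then $\LL(K)\gtrsim\prod_{j=1}^d\log2m_j$.
\end{theorem}

\begin{proof}
We use induction on $d$; the case $d=1$ is classical. For $t\in\Z$, let
$K_t\subset\R^{d-1}$ be the section of $K$ by $\xi_1=t$. The kernel $D_{K_t}$ is a Fourier
coefficient of $D_K$ in $x_1$, so $\LL(K)\ge\LL(K_t)$. If $m_1$ is bounded in terms of $d$,
it suffices to take a section that meets the box.

Let $m_1$ be large. We have $w_j=w_j(K)\ge m_j$. By Lemma~\ref{leRed}, we may assume that
$K$ contains a translate of $c_0B_\w$ and lies in a translate of $dB_\w$. Put
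$a=\min_K\xi_1$. Hardy's inequality
$\sum_{k\ge0}|b_k|/(k+1)\le\pi\|\sum_{k\ge0}b_ke(k\,\cdot)\|_1$, applied in $x_1$ and
integrated in the other variables, gives
\begin{equation}\label{Hardy}
\LL(K)\gtrsim\sum_{t\ge a}\frac{\LL(K_t)}{t-a+1}.
\end{equation}
One facet of the inner box lies in a hyperplane $\xi_1=a+h$ with $c_0w_1\le h\le dw_1$.
Join it to a point of $K$ with $\xi_1=a$. For $\sqrt{w_1}\le t-a\le c_0w_1$, we see that
$K_t$ contains a coordinate box with sides
$$
\frac{t-a}h\,c_0w_j\ge\frac{c_0}d\sqrt{w_j}\ge w_j^{1/3},\qquad j=2,\dots,d.
$$
Now \eqref{Hardy} and the induction hypothesis give $\LL(K)\gtrsim\prod_{j=1}^d\log w_j$.
\end{proof}

\begin{theorem}\label{thSharp}
For all $s$ and $\n$ there is a polyhedron $P\subset B_\n$ with $s(P)\le s$ and
$\LL(P)\gtrsim\Phi(s,\n)$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the maximum in \eqref{main}. Theorem~\ref{thLow}, applied to the
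simplex $\{\xi\in\R_+^d:\sum\xi_j/n_j\le1\}$, gives
\begin{equation}\label{base}
\mathcal M\gtrsim\prod_{j=1}^d\log2n_j.
\end{equation}
Indeed, this simplex contains $d^{-1}B_\n$. If some $n_j<d$, we first pass to the section on
which the corresponding coordinates vanish, which does not increase $\LL$.

\emph{Step 1. The construction.} By continuity, there is $\lambda\in[1,n_{d-1}]$ such that
the numbers $\lambda_j=\min\{n_j,\lambda\}$, $j<d$, have product $R$. Then
\begin{equation}\label{lam}
R\le\lambda^{d-1},\qquad \min\{n_j,R\}\le\lambda_j^{d-1},\qquad
\prod_{j<d}\sqrt{n_j/\lambda_j}=\sigma.
\end{equation}
Let $H=H(d)$ be a large constant, and for $j<d$ put
$$
t_j=\max\Big\{1,\Big\lfloor\sqrt{n_j/(H\lambda_j)}\Big\rfloor\Big\},\qquad
L_j=\lfloor n_j/t_j\rfloor,\qquad \beta_j=\frac{n_d}{2d\,n_jt_j}.
$$
The product $t=t_1\cdots t_{d-1}$ satisfies $t\gtrsim\sigma$. If $t=1$, the theorem follows
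from \eqref{base} and \eqref{PhiLe}. So let $t>1$. Then $t\le\sigma/\sqrt H$ and $n_d\ge2$.

Let $f_j$ be the continuous function on $[0,t_jL_j]$ with $f_j(0)=0$ and with slope
$(t_j-i)\beta_j$ on $[iL_j,(i+1)L_j]$, $0\le i<t_j$. It is concave, and
$0\le f_j\le n_d/(2d)$. For $\tau\in(0,1]^{d-1}$ and $\theta\in[0,1]$, put
$$
P_{\tau,\theta}=\Big\{\xi:\ 0\le\xi_j\le t_jL_j-\tfrac12\ \ (j<d),\quad
0\le\xi_d-\theta\le\sum_{j<d}\tau_jf_j(\xi_j)\Big\}\subset B_\n.
$$
The hyperplanes $\xi_j=iL_j$ cut this polyhedron into $t$ cells, each with at most $2d$
facets. Their barycentric subdivisions form a triangulation of size at most $C(d)t$, with
$C(d)$ independent of $H$. Hence $s(P_{\tau,\theta})\le s$ if $H$ is large, and so
$\LL(P_{\tau,\theta})\le\mathcal M$.

\emph{Step 2. Averaging.} Let $E_j(x,u)=\sum_{0\le k<t_jL_j}e(kx+uf_j(k))$. For $b\ge0$ we
have
$$
\int_0^1\sum_{k\in\Z:\ 0\le k-\theta\le b}e\big((k-\theta)y\big)\dd\theta=\int_0^be(uy)\dd u.
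$$
It follows that
$$
\int_0^1e(-\theta y)D_{P_{\tau,\theta}}(x',y)\dd\theta
=\frac1{2\pi iy}\Big(\prod_{j<d}E_j(x_j,\tau_jy)-\prod_{j<d}E_j(x_j,0)\Big).
$$
Put $y_0=\rho/(4\sqrt\lambda)\ge1/(4n_d)$. Integrate the moduli of both sides over
$x'\in\T^{d-1}$, $y\in[y_0,\frac12]$, and $\tau$. The left-hand side gives at most
$\mathcal M$. The second product gives $\lesssim\prod_{j\le d}\log2n_j\lesssim\mathcal M$.
Therefore
\begin{equation}\label{prod}
\mathcal M\gtrsim\int_{y_0}^{1/2}\prod_{j<d}J_j(y)\,\frac{{\rm d}y}y,\qquad
J_j(y)=\int_0^1\|E_j(\cdot,uy)\|_1\dd u.
\end{equation}

\emph{Step 3.} We claim that $J_j(y)\gtrsim t_j\log2\lambda_j$ for $y\ge y_0$. If $t_j=1$,
then $E_j$ is a shifted Dirichlet kernel with $n_j\ge\lambda_j$ terms, and the claim is
clear.

Let $t_j\ge2$. Then $\lambda_j=\lambda$ and $n_j/t_j^2\ge H\lambda$. The polynomial
$E_j(\cdot,uy)$ has the form considered in Lemma~\ref{leBlock}, with $z_i=(t_j-i)\alpha$.
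Here $\alpha=u\beta_jy$ is uniformly distributed on $[0,a]$, where $a=\beta_jy$. Put
$\delta=\frac1{10}\min\{a,1/t_j\}$. If the $z_i$ are not $\delta$-separated in $\T$, then
either $\alpha<\delta$, or $i\alpha$ is within $\delta$ of a positive integer for some
$1\le i<t_j$. The first event has probability at most $\frac1{10}$. For each $i$, at most
$2ia$ positive integers are within $\delta$ of $[0,ia]$, so the second event has
probability at most $4\delta t_j\le\frac25$. Thus the $z_i$ are $\delta$-separated with
probability at least $\frac12$. Finally,
$$
L_j\delta\ge\frac{n_j}{20t_j^2}\min\Big\{\frac{n_dy}{2d\,n_j},1\Big\}
\ge\frac{H\sqrt\lambda}{160\,d}\ge C_0\sqrt\lambda
$$
if $H$ is large. The claim now follows from Lemma~\ref{leBlock}.

By \eqref{prod}, the claim, and \eqref{lam},
\[
\mathcal M\gtrsim t\,\log\frac{2\sqrt\lambda}\rho\,\prod_{j<d}\log2\lambda_j
\gtrsim\Phi(s,\n).\qedhere
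\]
\end{proof}

Lemma~\ref{leRed}, Theorems~\ref{thUp} and~\ref{thLow}, and \eqref{PhiLe} give a form of
\eqref{KL} with the same product on both sides.

\begin{corollary}\label{corW}
If $P$ is a polyhedron with $w_1(P)\ge C(d)$, then
$$
\prod_{j=1}^d\log w_j(P)\lesssim\LL(P)\lesssim s(P)\prod_{j=1}^d\log w_j(P).
$$
\end{corollary}

\section{Estimates of the Lebesgue constant for affine images of a polyhedron}

\begin{theorem}\label{thAff}
For every polyhedron $P\subset\R^d$ there is a number $w_0(P)$ such that
$$
\LL(Q)\asymp s(P)\prod_{j=1}^d\log w_j(Q)
$$
for every image $Q$ of $P$ under an invertible affine map with $w_1(Q)\ge w_0(P)$.
\end{theorem}

The threshold has to depend on $P$: cutting off small corners can increase $s(P)$ without
changing $P\cap\Z^d$. The proof is an induction on $d$, for which we need the following
stronger statement. Put $|z|_\n=\max_jn_j|z_j|$.

\begin{lemma}\label{leSeq}
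Let $P\subset\R^d$ be a polyhedron and $0<\gamma\le1/(2d)$. Consider a sequence of polyhedra
$Q=\diag(\n)\Gamma P+b$, along which $n_1\to\infty$, the matrices $\Gamma$ tend to the
identity, and $b\in\R^d$ is arbitrary. From some term on, there are measurable sets
$S=S(Q)\subset\T^d$ such that
\begin{itemize}
\item[(i)] $\int_S|D_Q|\ge c(d,\gamma)\fl(P)\prod_{j=1}^d\log n_j$, where $c(d,\gamma)>0$;
\item[(ii)] $|S|=O\big(n_d^{d\gamma}/(n_1\cdots n_d)\big)$;
\item[(iii)] $|\{t\in[0,1]:x+tz\in S \bmod\Z^d\}|=o(1)$, uniformly in $x,z\in\R^d$ with
$|z|_\n\ge n_d^{2\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
The symbols $O$ and $o$, and a small constant $\kappa>0$, may depend on $P$, $\gamma$, and
the sequence. All assertions are meant from some term on.

Let $Y$ be the union of the intervals $[\eta,2\eta]$, $\eta\in2^{\Z}$, that lie in
$[n_d^{\gamma/2-1},n_d^{\gamma-1}]$. There are at least $\frac\gamma2\log n_d$ of them. A
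segment of length $|z_d|$ is covered by at most $|z_d|+1$ periods, so
\begin{equation}\label{thin}
|\{t\in[0,1]:x_d+tz_d\in Y+\Z\}|\le n_d^{\gamma-1}\big(1+|z_d|^{-1}\big).
\end{equation}
For $d=1$ take $S=Y$. Then (ii) is clear, and (iii) follows from \eqref{thin}. Also
$|D_Q(y)|=|\sin\pi Ly/\sin\pi y|$ with $L\ge\kappa n_1$. Since $L\eta\to\infty$, each
interval $[\eta,2\eta]$ contributes at least a positive absolute constant, which gives (i).

\emph{Step 1. The set $S$.} Let $d\ge2$. By Lemma~\ref{leFlag}, after a reflection in
$\xi_d$ if necessary, the upper facets of $P$ have at least $\fl(P)/(2d)$ flags in total.
Let $\mathcal U$ be the set of their images in $Q$. These are upper facets of $Q$. We pass
to general position, which preserves the hypotheses on the sequence.

For any non-vertical facet $F$ of $Q$, let $F'$ be its projection and
$\xi_d=(a_F,\xi')+h_F$ its equation. The corresponding facet of $\Gamma P$ has the slopes
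$n_ja_{F,j}/n_d$, $j<d$. Since $\Gamma$ tends to the identity, the angles between
non-parallel facet hyperplanes of $\Gamma P$ stay away from zero, and $\Gamma P$ contains a
ball of fixed radius. Hence, for $F\in\mathcal U$ and every other non-vertical facet $E$
of $Q$,
\begin{equation}\label{geo}
\begin{aligned}
|a_F|_{\n'}&=O(n_d),\\
|a_F-a_E|_{\n'}&\ge\kappa n_d\quad\text{if }a_E\ne a_F,\\
|h_F-h_E|&\ge\kappa n_d\quad\text{if }a_E=a_F.
\end{aligned}
\end{equation}
Put $\Lambda=\prod_{j<d}\log n_j$. By \eqref{simple}, $\|D_{E'}\|_1=O(\Lambda)$ for all
non-vertical facets $E$.

For $F\in\mathcal U$ we have $F'=\diag(\n')\Gamma_FP_F+b_F$, where $P_F$ is the projection
of the corresponding facet of $P$, and $\Gamma_F$ tends to the identity. The induction
hypothesis with $\gamma/8$ gives sets $S_F\subset\T^{d-1}$. Put
$$
S=\bigcup_{F\in\mathcal U}\{(x',y):y\in Y,\ x'+ya_F\in S_F\}.
$$
Then $|S|\le n_d^{\gamma-1}\sum_F|S_F|$, which proves (ii).

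\emph{Step 2. Proof of} (iii). If $n_d|z_d|\ge n_d^{3\gamma/2}$, use \eqref{thin}. Otherwise
$|z'|_{\n'}\ge n_d^{2\gamma}$, and the segment $x_d+[0,1]z_d$ meets at most one integer
translate of $Y$. We may assume that this translate is $Y$ itself. Then $x+tz\in S$ implies
that $(x'+x_da_F)+t(z'+z_da_F)\in S_F$ for some $F\in\mathcal U$. By \eqref{geo},
$$
|z'+z_da_F|_{\n'}\ge n_d^{2\gamma}-O(n_d^{3\gamma/2})\ge n_{d-1}^{\gamma/4},
$$
so property (iii) of $S_F$ applies.

\emph{Step 3. Proof of} (i). In \eqref{split} for $Q$, group the terms by the slopes of the
facets:
$$
G_+-G_-=\sum_au_a,\qquad u_a(x',y)=\sum_{E:\,a_E=a}\pm e(h_Ey)D_{E'}(x'+ya).
$$
The sign is plus for upper facets and minus for lower ones. Each $u_a$ has at most one term
of each kind, and the $a_F$, $F\in\mathcal U$, are distinct. At any point, at most one of the
numbers $|u_a|-\sum_{\tilde a\ne a}|u_{\tilde a}|$ is positive, and none exceeds
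$|G_+-G_-|$. So, for $y\in Y$ and the section $S_y$ of $S$,
\begin{equation}\label{sep}
\int_{S_y}|G_+-G_-|\dd x'\ge
\sum_{F\in\mathcal U}\int_{S_F-ya_F}\Big(|u_{a_F}|-\sum_{a\ne a_F}|u_a|\Big)\dd x'.
\end{equation}
We take the mean of \eqref{sep} over $y\in[\eta,2\eta]\subset Y$.

The integral of $|u_{a_F}|$ equals $\int_{S_F}|D_{F'}-e((h_E-h_F)y)D_{E'}|$, where $E$ is
the facet parallel to $F$; the second term is omitted if there is no such facet. By
\eqref{geo}, the mean of $e((h_E-h_F)y)$ is $O(1/(\eta n_d))=o(1)$. By the triangle
inequality, the mean of this integral is at least $\int_{S_F}|D_{F'}|-o(\Lambda)$.

A facet $E$ with $a_E\ne a_F$ contributes to the mean of the subtracted terms at most
$$
\int_{\T^{d-1}}|D_{E'}(x')|\,
\big|\{t\in[0,1]:x'+(1+t)\eta(a_F-a_E)\in S_F\}\big|\dd x'.
$$
This is $o(\Lambda)$ by property (iii) of $S_F$, because
$|\eta(a_F-a_E)|_{\n'}\ge\kappa n_d^{\gamma/2}\ge n_{d-1}^{\gamma/4}$.

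By property (i) of the sets $S_F$, the mean of \eqref{sep} is therefore at least
$$
\Big(c\big(d-1,\tfrac\gamma8\big)\frac{\fl(P)}{2d}-o(1)\Big)\Lambda,
$$
uniformly in $\eta$. On $[\eta,2\eta]$ we have $|e(y)-1|\le4\pi\eta$. Summing over the
intervals, we obtain
$$
\int_S\Big|\frac{G_+-G_-}{e(y)-1}\Big|\ge
\frac{\gamma\log n_d}{8\pi}\cdot c\big(d-1,\tfrac\gamma8\big)\frac{\fl(P)}{4d}\,\Lambda.
$$
Finally, by \eqref{split} and (ii),
$\int_S|r|\le|S|^{1/2}\|r\|_2=O(n_d^{(d\gamma-1)/2})=o(1)$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAff}]
The upper bound is contained in Corollary~\ref{corW}. Let $c=c(d,1/(2d))$ be the constant
of Lemma~\ref{leSeq}. If the lower bound with this constant fails for every threshold, there
is a sequence of affine images $Q$ with $w_1(Q)\to\infty$ and
$\LL(Q)<c\,s(P)\prod_j\log w_j(Q)$.

By Lemma~\ref{leRed}, after unimodular transformations we have $Q=\diag(\w)\Gamma P+b$,
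where $\Gamma P$ contains a cube of side $c_0$ and lies in a cube of side $d$. So $\Gamma$
and $\Gamma^{-1}$ are bounded, and along a subsequence $\Gamma$ tends to an invertible
matrix $\Gamma_0$. Lemma~\ref{leSeq}, applied to $\Gamma_0P$, gives
$\LL(Q)\ge c\fl(P)\prod_j\log w_j(Q)$ from some term on. By \eqref{flags}, this is a
contradiction.
\end{proof}

A polyhedron $P$ contains one coordinate cube and lies in another. So the ratios
$w_j(\diag(\n)P)/n_j$ are bounded above and below in terms of $P$, and we obtain the
following result.

\begin{corollary}\label{corDil}
For every polyhedron $P\subset\R^d$ there is $n_0(P)$ such that, for $n_1\ge n_0(P)$ and
all $b\in\R^d$,
$$
\LL\big(\diag(\n)P+b\big)\asymp s(P)\prod_{j=1}^d\log n_j.
$$
In particular, the lower and upper limits of $\LL(nP)/\log^dn$ are both $\asymp s(P)$.
\end{corollary}

\begin{corollary}\label{corVert}
Let $m\ge d+1$. The least $C$ such that $\LL(P)\le C\prod_{j=1}^d\log(n_j+1)$ for all
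$\n\in\N^d$ and all polyhedra $P\subset B_\n$ with at most $m$ vertices satisfies
$C\asymp m^{\lfloor d/2\rfloor}$. The same holds with facets in place of vertices.
\end{corollary}

\begin{proof}
By Theorem~\ref{thUp}, Corollary~\ref{corDil}, and \eqref{flags}, $C$ is comparable to the
largest value of $\fl(P)$ in the class. Polarity preserves $\fl(P)$, so it is enough to
consider vertices. The boundary of $P$ can be triangulated without new vertices. By the
upper bound theorem \cite{St}, a triangulated $(d-1)$-sphere with at most $m$ vertices has
no more facets than the cyclic $d$-polytope with $m$ vertices, which has
$\asymp m^{\lfloor d/2\rfloor}$ facets. Taking cones from an interior point, we get
$s(P)\lesssim m^{\lfloor d/2\rfloor}$. The cyclic polytope attains this order.
\end{proof}

\begin{remark}
For $d=2,3$, Euler's formula shows that $s(P)$ is comparable to the number of vertices and
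to the number of facets. In these dimensions either number can replace $s(P)$ in
\eqref{main} (for $s\ge d+1$). For $d\ge4$, Corollary~\ref{corVert} shows that the constant
in \eqref{KL} cannot be linear in the number of vertices. We do not determine the analog of
\eqref{main} in terms of that number in the whole range of parameters.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} K. Bampouras, K.-M. Perfekt, Besov spaces and Schatten class Hankel operators
for Hardy and Paley--Wiener spaces in higher dimensions, arXiv:2409.04184; Boundary-weighted
Fourier inequalities for convex domains, arXiv:2608.19806.

\bibitem{Be} E.S. Belinsky, Behavior of the Lebesgue constants of certain methods of
summation of multiple Fourier series, in: Metric Questions of the Theory of Functions and
Mappings, Naukova Dumka, Kiev, 1977, 19--39 (Russian).

\bibitem{BM} A. Burgin, J. Mao, Remarks on the geometry of sets in $\Z^d$ with small
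Fourier $L^1$ norm, arXiv:2609.26619.

\bibitem{C} J.W.S. Cassels, An Introduction to the Geometry of Numbers, Springer, Berlin,
1959.

\bibitem{DEKL} P. Dencker, W. Erb, Yu. Kolomoitsev, T. Lomako, Lebesgue constants for
polyhedral sets and polynomial interpolation on Lissajous--Chebyshev nodes,
arXiv:1608.03451.

\bibitem{H} B. Hanson, Littlewood's problem for sets with multidimensional structure,
Int. Math. Res. Not. (2021).

\bibitem{KLi} Yu. Kolomoitsev, E. Liflyand, Asymptotics of the Lebesgue constants for a
$d$-dimensional simplex, arXiv:2004.12236.

\bibitem{KL} Yu. Kolomoitsev, T. Lomako, On the growth of Lebesgue constants for convex
polyhedra, Trans. Amer. Math. Soc. \textbf{370} (2018), 6909--6932.

\bibitem{KL2} Yu. Kolomoitsev, T. Lomako, Asymptotics of the Lebesgue constants for
bivariate approximation processes, arXiv:2009.07114.

\bibitem{LL} N. Lev, B. Liu, Spectrality of polytopes and equidecomposability by
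translations, arXiv:1902.00876.

\bibitem{L} E.R. Liflyand, Lebesgue constants of multiple Fourier series, Online J. Anal.
Comb. \textbf{1} (2006), 1--112.

\bibitem{NP} F.L. Nazarov, A.N. Podkorytov, The behavior of the Lebesgue constants of
two-dimensional Fourier sums over polygons, St. Petersburg Math. J. \textbf{7} (1996),
663--680.

\bibitem{P} A.N. Podkorytov, Intermediate rates of growth of Lebesgue constants in the
two-dimensional case, Zap. Nauchn. Sem. LOMI \textbf{139} (1984), 148--155 (Russian).

\bibitem{St} R.P. Stanley, The upper bound conjecture and Cohen--Macaulay rings, Stud.
Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{VW} C. Vernicos, C. Walsh, Flag-approximability of convex bodies and volume growth
of Hilbert geometries, arXiv:1809.09471.

\bibitem{YuYu} A.A. Yudin, V.A. Yudin, Polygonal Dirichlet kernels and growth of Lebesgue
constants, Math. Notes \textbf{37} (1985), 124--135.

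\bibitem{Yu1} V.A. Yudin, Behavior of Lebesgue constants, Mat. Zametki \textbf{17} (1975),
401--405 (Russian).

\bibitem{Yu2} V.A. Yudin, A lower bound for Lebesgue constants, Mat. Zametki \textbf{25}
(1979), 119--122 (Russian).

\end{thebibliography}
\end{document}
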